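\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\eps}{\varepsilon}

\title{Nakajima's problem and a separation theorem for Hessians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a convex body in $\R^n$ of constant width and constant $k$-brightness is a ball, for every $2\le k\le n-2$. The same holds for a body of constant $i$-brightness and constant $(n-1)$-brightness if $2\le i\le n-3$, or if $i=2$ and $n=4$. No smoothness is assumed, and the ball may be replaced by any regular gauge. The main tool is a separation theorem: if the Hessian of a $C^{1,1}$ function uniformly avoids one value of the Morse index, then its index stays on one side of that value.
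\end{abstract}

\maketitle

\section{Introduction}

For a convex body $K\subset\R^n$ (compact, convex, with interior points), the \emph{$k$th projection function} $\pi_k(K)$ assigns to a $k$-dimensional subspace $E$ the $k$-volume of the orthogonal projection $K|E$. If it is constant, $K$ has \emph{constant $k$-brightness}; for $k=1$ this is constant width. Nakajima \cite{Nak} proved that a $C^2$ convex body in $\R^3$ with $\pi_1$ and $\pi_2$ constant is a ball. The general form of his problem asks whether, for $1\le i<j\le n-1$ and a centrally symmetric body $K_0$, the relations
\begin{equation}\label{hyp}
\pi_i(K)=\alpha\,\pi_i(K_0),\qquad \pi_j(K)=\beta\,\pi_j(K_0)\qquad(\alpha,\beta>0)
\end{equation}
force $K$ to be homothetic to $K_0$.

Following Howard \cite{How}, call $K_0$ a \emph{regular gauge} if $K_0=-K_0$, some ball is a Minkowski summand of $K_0$, and $K_0$ is a Minkowski summand of some ball. Every origin-symmetric body of class $C^2_+$ is a regular gauge.

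\subsection*{Previous results}
Chakerian \cite{Cha} gave a positive answer for smooth bodies and $(i,j)=(1,2)$. Howard and Hug \cite{HH1} did so for all pairs except $(1,n-1)$ and $(n-2,n-1)$, assuming that $K_0$ is of class $C^2_+$ and that $K$ has a $C^2$ support function. They asked for an extension to general convex bodies. For arbitrary $K$, the following cases were known.
\begin{itemize}
\item The pair $(1,2)$, with $K_0$ a regular gauge (Howard \cite{How}).
\item The pairs $(1,j)$ with $j<(n+1)/2$, and $(1,3)$ for $n=5$ (Howard and Hug \cite{HH2}).
\item All pairs with $j\le n-2$ \emph{except} $(1,n-2)$ (Hug \cite{Hug}).
\end{itemize}
The last two results require only weak regularity of $K_0$. To our knowledge, Hug's theorem is the best available result for general bodies.

\subsection*{New results}

\begin{theorem}\label{main}
Let $n\ge4$, let $K_0\subset\R^n$ be a regular gauge, and let $K\subset\R^n$ be any convex body. Let $1\le i<j\le n-1$ and $(i,j)\ne(1,n-1)$. If $n\ge5$, assume also that $(i,j)\neq(n-2,n-1)$. If \eqref{hyp} holds, then $K$ and $K_0$ are homothetic.
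\end{theorem}

The following cases are new, even when $K_0$ is a ball:
\begin{enumerate}
\item[(A)] $(i,j)=(1,n-2)$, for every $n\ge6$;
\item[(B)] $j=n-1$ and $2\le i\le n-3$, for every $n\ge5$;
\item[(C)] $(i,j)=(2,3)$ in $\R^4$.
\end{enumerate}
Cases (A) and (B) remove the smoothness assumption on $K$ from all remaining cases of the main theorem of \cite{HH1}. Case (C) was left open there even for smooth bodies. We do not settle the two excluded pairs.

\begin{corollary}
A convex body in $\R^n$ of constant width and constant $k$-brightness, for some $2\le k\le n-2$, is a ball. A convex body for which any three of $\pi_1,\dots,\pi_{n-1}$ are constant is a ball.
\end{corollary}

In cases (A) and (B), the algebraic relations between the radii of curvature at a single pair of antipodal normals do not give a contradiction. For smooth bodies one can use continuity of the radii and connectedness of the sphere. For general bodies the radii are only measurable, and we replace continuity by the next theorem. We write $\lambda_1\le\dots\le\lambda_m$ for the eigenvalues of a symmetric matrix, and $\ind$ for the number of negative ones.

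\begin{theorem}\label{sep}
Let $\Omega\subset\R^m$ be open and connected, let $F\in C^{1,1}_{\rm loc}(\Omega)$, let $1\le k\le m-1$, and let $\delta>0$. Suppose that at almost every point
\begin{equation}\label{alt}
\lambda_k(D^2F)\ge\delta\qquad\text{or}\qquad\lambda_{k+1}(D^2F)\le-\delta .
\end{equation}
Then one of these two alternatives holds almost everywhere in $\Omega$.
\end{theorem}

Guerra and Tione \cite{GT} proved \v Sver\'ak's conjecture that the index of $D^2F$ is a.e.\ constant if $F\in C^{1,1}_{\rm loc}(\Omega)$ and $\det D^2F\ge\delta$. Theorem~\ref{sep}, applied locally for all odd $k$, contains that statement. It also allows the determinant to vanish and to change sign, which our application requires. The use of Morse theory for such questions, and the idea of integrating the Hessian determinant over a set of prescribed index, are due to \v Sver\'ak \cite{Sve} and Guerra and Tione \cite{GT}. The pointwise relations between radii come from \cite{HH1,HH2}.

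\section{Proof of the separation theorem}

Let $\chi$ be the indicator function of the first alternative in \eqref{alt}. We shall show that $\chi$ is weakly harmonic.

Fix an open ball $U$ with closure in $\Omega$. After changing $F$ outside a neighbourhood of $\overline U$, we may assume that $F\in C^{1,1}(\R^m)$, that $F(x)=|x|^2$ for large $|x|$, and that \eqref{alt} holds a.e.\ in $U$. Fix $\psi\in C_c^\infty(U)$ with $\|D^2\psi\|\le\delta/3$. For $s\in(0,\delta/3)$ and $\eps\in[0,1]$ put
\[
A(x,\eps)=D^2F(x)+s\,\Id+\eps D^2\psi(x).
\]
Since $\det A$ is a monic polynomial in $s$, for almost every $s$ the matrix $A(x,\eps)$ is invertible for almost all $(x,\eps)$. Fix such an $s$. Choose a Borel null set $Z\subset\R^m\times[0,1]$ such that, for $(x,\eps)\notin Z$, the map $\nabla F$ is differentiable at $x$, the matrix $A(x,\eps)$ is symmetric and invertible, and \eqref{alt} holds if $x\in U$. For $(x,\eps)\notin Z$ with $x\in U$ we then have
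\begin{equation}\label{index}
\ind A(x,\eps)<k\ \text{ if }\chi(x)=1,\qquad \ind A(x,\eps)>k\ \text{ if }\chi(x)=0 .
\end{equation}

\subsection*{Step 1: a generic family of functions}
For $p\in\R^m$ let
\[
G_\eps(x)=F(x)+\tfrac s2|x|^2+\eps\psi(x)-\langle p,x\rangle .
\]
Both $G_\eps$ and $|\nabla G_\eps|$ tend to infinity with $|x|$. The critical points of $G_\eps$ are the solutions of $\Phi(x,\eps)=p$, where $\Phi(x,\eps)=\nabla F(x)+sx+\eps\nabla\psi(x)$ is Lipschitz. By the coarea formula,
\[
\mathcal H^1\bigl(Z\cap\Phi^{-1}(p)\bigr)=0
\]
for almost every $p$. Fix such a $p$. There are two consequences.

First, for \emph{every} $\eps$ the critical values of $G_\eps$ form a compact null set. Indeed, the critical points with $(x,\eps)\notin Z$ are isolated, hence countable. The others form an $\mathcal H^1$-null set, and $G_\eps$ is locally Lipschitz.

Second, the set $T_p$ of those $\eps$ for which all critical points of $G_\eps$ satisfy $(x,\eps)\notin Z$ has full measure in $[0,1]$. For $\eps\in T_p$ there are finitely many critical points, and we define
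\[
e(\eps,p)=\sum_{\substack{\nabla G_\eps(x)=0\\ \ind A(x,\eps)<k}}(-1)^{\ind A(x,\eps)} .
\]

For $\eps\in T_p$, the function $G_\eps$ can be approximated in $C^1$, uniformly on $\R^m$, by smooth Morse functions with the same critical points and indices. To see this, let $T$ be the quadratic Taylor polynomial at a critical point $z$. Let $\zeta$ be a smooth cutoff supported in the unit ball and equal to $1$ on the ball of radius $1/2$. Near $z$, replace $G_\eps$ by
\[
G_\eps+\zeta((x-z)/r)\,(T-G_\eps).
\]
On $r/2\le|x-z|\le r$ the new gradient is $\nabla T+o(r)$, while $|\nabla T|$ is at least a fixed multiple of $r$. So no critical point is created when $r$ is small. Do this at each critical point and convolve with a radial mollifier of sufficiently small support. Near the critical points this only adds constants, and elsewhere the gradient stays away from zero.

\subsection*{Step 2: $e(\eps,p)$ is independent of $\eps\in T_p$}
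By \eqref{index}, the critical points of index $k$ lie outside $U$. They therefore form the same finite set $Y$ for all $\eps\in T_p$. Choose $\rho>0$ such that, for each $z\in Y$, the closed ball of radius $2\rho$ about $z$ misses $\operatorname{supp}\psi$ and contains no other critical point. On these balls $G_\eps$ does not depend on $\eps$. Choose $\gamma>0$ such that $|\nabla G_\eps|\ge2\gamma$ on the shells $\rho\le|x-z|\le2\rho$, $z\in Y$.

Fix any $\eps_0\in[0,1]$. By Step 1 there are regular values $c_0<\dots<c_N$ of $G_{\eps_0}$ such that $c_l-c_{l-1}<\gamma\rho/2$ and all critical values lie in $(c_0,c_N)$. Let $\mathcal N$ be the set of smooth functions $G$ with $\|G-G_{\eps_0}\|_{C^1(\R^m)}<\eta$. For small $\eta$, every $G\in\mathcal N$ has the $c_l$ as regular values, has all its critical values in $(c_0,c_N)$, and satisfies $|\nabla G|\ge\gamma$ on the shells. The set $\mathcal N$ is convex and its members are proper. By the isotopy lemma, the numbers
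\[
b_{q,l}=\dim H_q\bigl(\{G\le c_l\},\{G\le c_{l-1}\};\mathbb Z_2\bigr)
\]
do not depend on $G\in\mathcal N$.

Let $\eps\in T_p$ be close to $\eps_0$, and choose a Morse function $G\in\mathcal N$ with the same critical points and indices as $G_\eps$. Choose a Riemannian metric, between $\frac12$ and $2$ times the Euclidean one, for which the gradient flow of $G$ is Morse--Smale. The relative homology above is computed by the Morse complex $(C_*,\partial)$ of $G^{-1}[c_{l-1},c_l]$. This complex is generated by the critical points in that set, and $\partial$ counts connecting trajectories \cite{AD}.

A trajectory from a point of $Y$ to another critical point crosses a shell. Along it, $G$ therefore decreases by at least $\gamma\rho/2>c_l-c_{l-1}$. Hence $\partial\colon C_k\to C_{k-1}$ is zero, and so
\[
\sum_{q<k}(-1)^q\dim C_q=\sum_{q<k}(-1)^qb_{q,l}.
\]
Summing over $l$ shows that $e(\eps,p)$ has the same value for all $\eps\in T_p$ near $\eps_0$. Since $\eps_0$ was arbitrary and $T_p$ is dense in $[0,1]$, the claim follows.

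\subsection*{Step 3: integration}
By the area formula,
\[
\mathcal I(s,\eps):=\int_U\chi\det A(x,\eps)\,dx
=\int_{\R^m}\ \sum_{x\in U,\ \Phi(x,\eps)=p}\chi(x)\operatorname{sgn}\det A(x,\eps)\ dp .
\]
For $\eps\in T_p$, \eqref{index} shows that the sum equals $e(\eps,p)$ minus the contribution of the critical points outside $U$. That contribution does not depend on $\eps$. By Fubini's theorem, for almost every pair $(\eps,\eps')$ we have $\eps,\eps'\in T_p$ for almost every $p$. For such pairs, Step 2 gives $\mathcal I(s,\eps)=\mathcal I(s,\eps')$.

This holds for almost every $s\in(0,\delta/3)$. But $\mathcal I$ is a polynomial in $(s,\eps)$, so it is independent of $\eps$. Its coefficient of $s^{m-1}\eps$ is $\int_U\chi\,\Delta\psi\,dx$, which must therefore vanish. By scaling, this holds for all $\psi\in C_c^\infty(U)$.

By Weyl's lemma, $\chi$ agrees a.e.\ in $U$ with a continuous function. As it takes only the values $0$ and $1$, it is a.e.\ constant in $U$. Connectedness of $\Omega$ proves Theorem~\ref{sep}. \qed

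\section{Reductions}

From now on $m=n-1$, and $K,K_0$ are as in Theorem~\ref{main}. We use standard facts on mixed volumes and surface area measures from \cite{Sch}, including the following equality case \cite[Theorem 7.6.8]{Sch}.

\begin{quote}
(AF) Let $\mathcal C=(C_1,\dots,C_{n-2})$ be convex bodies, each having a unique supporting hyperplane at every boundary point. If convex bodies $L,M$ satisfy $V(L,M,\mathcal C)^2=V(L,L,\mathcal C)V(M,M,\mathcal C)$, then $L$ and $M$ are homothetic.
\end{quote}
The hypothesis on $\mathcal C$ holds if each $C_\nu$ has a ball as a summand.

\subsection*{Relative radii and charts}
By Aleksandrov's theorem, for almost every unit vector $u$ the support functions $h_K$ and $h_{K_0}$ are twice differentiable at $\pm u$. For such $u$, give $u^\perp$ the inner product $D^2h_{K_0}(u)$. Let $P$ and $Q$ be the positive semidefinite operators on $u^\perp$ that represent $D^2h_K(u)$ and $D^2h_K(-u)$. The eigenvalues $r_1(u)\le\dots\le r_m(u)$ of $P$ are the \emph{relative radii}. Since $K_0=-K_0$, the eigenvalues of $Q$ are the $r_\nu(-u)$.

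A \emph{chart} is given by a unit vector $v$. Identify $v^\perp$ with $\R^m$, parametrize an open hemisphere by $u=(v+x)/|v+x|$, and put
\[
h(x)=h_K(v+x),\qquad h_0(x)=h_{K_0}(v+x).
\]
By homogeneity, the $r_\nu(u)$ are the eigenvalues of $D^2h(x)$ relative to $D^2h_0(x)$. Let $K_0$ be a summand of a ball of radius $R$. Then $h_0\in C^{1,1}(\R^m)$ and $D^2h_0\le R\,\Id$. Since $K_0$ also has a ball as a summand, on each bounded set we have $D^2h_0\ge\kappa\,\Id$ a.e., for some $\kappa>0$.

\begin{lemma}\label{proj}
Suppose that $\pi_k(K)=c\,\pi_k(K_0)$, where $1\le k\le m$.
\begin{enumerate}
\item[(a)] For almost every $u$ we have $\wedge^kP+\wedge^kQ=2c\,\Id$. If $k<m$, then $P$ and $Q$ have a common orthonormal eigenbasis.
\item[(b)] If $\Lambda$ is a $k$-dimensional affine subspace of a chart and $\omega\subset\Lambda$ is a Borel set, then $|\partial(h|_\Lambda)(\omega)|\le2cR^k|\omega|$. Here $\partial$ is the subdifferential and $|\cdot|$ is $k$-dimensional measure.
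\item[(c)] For origin-symmetric convex bodies $L_1,\dots,L_{n-k}$,
\[
V(\pm K[k],L_1,\dots,L_{n-k})=c\,V(K_0[k],L_1,\dots,L_{n-k}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E$ be a subspace of dimension $k+1$, and write $S^E$ for the surface area measure within $E$. Cauchy's projection formula and the injectivity of the cosine transform on even measures give
\begin{equation}\label{meas}
S^E(K|E,\cdot)+S^E(-K|E,\cdot)=2c\,S^E(K_0|E,\cdot).
\end{equation}

(a) We recall the argument of \cite{HH1,HH2}. At a point $u$ of twice differentiability of a support function, the density of the surface area measure, computed along caps shrinking to $u$, is the determinant of the Hessian on $u^\perp$ \cite[Lemma 2.1]{HH2}. Applying this to \eqref{meas} for all $E\ni u$ gives $\langle(\wedge^kP+\wedge^kQ)\xi,\xi\rangle=2c|\xi|^2$ for all decomposable $\xi$. By \cite[Lemma 3.1]{HH1}, this implies the operator identity. By \cite[Lemma 3.4]{HH1}, that identity yields a common orthonormal eigenbasis when $k<m$.

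(b) Let $E$ be the linear span of $v+\Lambda$, and let $w\in E$ be a unit normal of the hyperplane $v+\Lambda$ in $E$. Let $\hat\omega$ be the radial projection of $v+\omega$ to the sphere. The set $\partial(h|_\Lambda)(\omega)$ is the projection along $w$ of the part of the boundary of $K|E$ with normals in $\hat\omega$. Hence
\[
|\partial(h|_\Lambda)(\omega)|=\int_{\hat\omega}|\langle u,w\rangle|\,S^E(K|E,du).
\]
By \eqref{meas}, this is at most $2c\,|\nabla(h_0|_\Lambda)(\omega)|\le2cR^k|\omega|$.

(c) If the $L_\nu$ are segments, this is the projection formula for mixed volumes. It extends by multilinearity and continuity to generalized zonoids, which are dense among the symmetric bodies \cite[\S3.5]{Sch}.
\end{proof}

\subsection*{Normalization}
Dilate $K$ so that $\alpha=1$, and put $W_l=V(K[l],K_0[n-l])/V(K_0)$. This positive sequence is log-concave by the Aleksandrov--Fenchel inequality. By Lemma~\ref{proj}(c), $W_0=W_i=1$ and $W_j=\beta$. Thus $\beta\le1$. If $\beta=1$, then $W_0=W_1=\dots=W_j=1$. In particular $W_1^2=W_0W_2$, and (AF) shows that $K$ and $K_0$ are homothetic.

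\emph{We therefore assume that $\alpha=1$ and $0<\beta<1$, and seek a contradiction.} Homothety of $K$ and $K_0$ would itself be one, since it forces $\beta=1$.

By Lemma~\ref{proj}(a), for almost every $u$ the operators $P$ and $Q$ have eigenvalues $a_\nu\ge0$ and $b_\nu\ge0$ in a common eigenbasis. Writing $a_I=\prod_{\nu\in I}a_\nu$ for $I\subset\{1,\dots,m\}$, we have
\begin{equation}\label{alg}
a_I+b_I=2\quad(|I|=i),\qquad a_J+b_J=2\beta\quad(|J|=j).
\end{equation}
Every pair in Theorem~\ref{main} is covered by one of the next three sections.

\section{The pair $(1,n-2)$}\label{secA}

Here $m\ge3$, $j=m-1$, and $b_\nu=2-a_\nu$. Also $K+(-K)=2K_0$. Thus $K$ is a summand of a ball, $h$ is $C^{1,1}$ in each chart, and the surface area measure of $K$ is absolutely continuous.

We first solve \eqref{alg}; compare \cite[Lemma 4.2]{HH1} and \cite[Lemma 2.3]{HH2}. The $a_\nu$ are not all equal, because $a^j+(2-a)^j\ge2$ for $a\in[0,2]$. Suppose that $a_\mu\ne a_\nu$, and let $I$ be the complement of $\{\mu,\nu\}$. The equation $ta_I+(2-t)b_I=2\beta$ holds for both $t=a_\mu$ and $t=a_\nu$. Therefore
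\[
a_I=b_I=\beta.
\]
If $a_1,a_2,a_3$ were distinct, this would give $a_3a_{\{4,\dots,m\}}=\beta=a_2a_{\{4,\dots,m\}}$, which is impossible. So the $a_\nu$ take exactly two values $a<a'$. Their multiplicities $p,q$ satisfy $p+q=m$ and
\begin{equation}\label{types}
a^{p-1}(a')^{q-1}=(2-a)^{p-1}(2-a')^{q-1}=\beta .
\end{equation}

If $p=1$, then \eqref{types} gives $a'=1$ and $\beta=1$. The case $q=1$ is excluded in the same way. Hence $p,q\ge2$. Put $f(t)=(\beta t^{1-p})^{1/(q-1)}$. By \eqref{types}, $a\in(0,2)$, $a'=f(a)$, and $f(a)+f(2-a)=2$. Since $f$ is strictly convex, the last equation has at most two solutions for each $p$. We conclude that there is a finite set $\Sigma$ such that, almost everywhere,
\[
r_1=r_2,\qquad r_{m-1}=r_m,\qquad r_1,\dots,r_m\in\Sigma .
\]

Fix $t\notin\Sigma$ and consider $F=h-th_0$ on a ball in a chart. Put $\delta=\kappa\operatorname{dist}(t,\Sigma)$, where $D^2h_0\ge\kappa\,\Id$ on that ball. If $r_1>t$, then $\lambda_1(D^2F)\ge\delta$. If $r_1=r_2<t$, the min-max principle gives $\lambda_2(D^2F)\le-\delta$. By Theorem~\ref{sep} with $k=1$ and the connectedness of the sphere, the set $\{r_1>t\}$ is null or has full measure. This holds for every $t\notin\Sigma$, so $r_1$ is a.e.\ constant. The same argument with $k=m-1$ shows that $r_m$ is a.e.\ constant.

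Thus $a$ and $a'$ are independent of $u$. As $0<a<a'$, the equation $a^{p-1}(a')^{m-p-1}=\beta$ determines $p$. So $\det P$ is a.e.\ equal to the constant $a^p(a')^q$, and absolute continuity gives
\[
S_{n-1}(K,\cdot)=a^p(a')^q\,S_{n-1}(K_0,\cdot).
\]
By Minkowski's uniqueness theorem, $K$ and $K_0$ are homothetic. This is the required contradiction.

\section{Pairs with an index between $2$ and $n-3$}

In this section $m\ge4$, and $i$ or $j$ lies in $\{2,\dots,m-2\}$.

\begin{lemma}\label{struct}
Let $2\le l\le m-2$ and $c>0$. Suppose that $a_\nu,b_\nu\ge0$ $(1\le\nu\le m)$ satisfy $a_I+b_I=c$ whenever $|I|=l$. Then at least $m-1$ of the pairs $w_\nu=(a_\nu,b_\nu)$ coincide, or all $a_\nu$ equal $c^{1/l}$, or all $b_\nu$ equal $c^{1/l}$.
\end{lemma}

\begin{proof}
We use the following observation. If $1\le q<N$ and all $q$-fold products of $N$ numbers have the same nonzero value, then the numbers are equal.

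Suppose first that some entry vanishes, say $b_1=0$. Then $a_1a_J=c$ for all $J\subset\{2,\dots,m\}$ with $|J|=l-1$, so $a_2=\dots=a_m=:a>0$. Hence $b_I=c-a^l$ for all $I\subset\{2,\dots,m\}$ with $|I|=l$. If $a^l\ne c$, then $b_2=\dots=b_m$. If $a^l=c$, then also $a_1=a$.

Now let all entries be positive, and suppose that $w_\mu\ne w_\nu$. If $|J|=l-1$ and $\mu,\nu\notin J$, the vector $(a_J,b_J)$ has scalar product $c$ with both $w_\mu$ and $w_\nu$. So these two vectors are linearly independent, and $(a_J,b_J)$ does not depend on $J$. As $1\le l-1<m-2$, all pairs with index different from $\mu,\nu$ coincide.

Thus, if the pairs are not all equal, we may assume that $w_3=\dots=w_m$ and $w_1\ne w_3$. The same argument with $(\mu,\nu)=(1,3)$ gives $w_2=w_4$.
\end{proof}

Apply the lemma to \eqref{alg}, with $l=i$ if $i\ge2$ and with $l=j$ if $i=1$. If $i\ge2$, its last two alternatives are impossible, since $2^{j/i}>2\beta$. If $i=1$, they imply that all pairs coincide. In either case, at least $m-1$ of the pairs equal some $(a,b)$, and
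\begin{equation}\label{curve}
a^i+b^i=2.
\end{equation}
If $j\le m-1$, then also $a^j+b^j=2\beta<2$, contrary to the power mean inequality. This disposes of the pairs already treated in \cite{Hug}.

It remains to treat case (B), where $j=m$ and $2\le i\le m-2$. Let $(a',b')$ be the remaining pair. Then
\[
a'a^{i-1}+b'b^{i-1}=2,\qquad a'a^{m-1}+b'b^{m-1}=2\beta .
\]
These equations give $\min(a,b)^{m-i}\le\beta$. Together with \eqref{curve}, this yields
\[
\min(a,b)\le\theta:=\beta^{1/(m-i)}<1,\qquad \max(a,b)\ge\Theta:=(2-\theta^i)^{1/i}>1 .
\]
Since $m\ge4$, we have $r_2(u)=r_3(u)=a$ and $r_2(-u)=r_3(-u)=b$. Up to null sets, the sphere is therefore the disjoint union of
\[
E_+=\{r_2\ge\Theta\}\qquad\text{and}\qquad E_-=\{r_3\le\theta\},
\]
and $E_-=-E_+$.

We shall show that in each chart one of $E_\pm$ is null. Since non-opposite open hemispheres overlap, one of $E_\pm$ is then null on the whole sphere, which is a contradiction. The function $h$ is not known to be $C^{1,1}$, so we regularize it before applying Theorem~\ref{sep}.

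\subsection*{The Moreau envelope}
Fix a chart and regard $E_\pm$ as subsets of $\R^m$. The function $g=h-h_0+\frac R2|x|^2$ is convex. Let
\[
H(z)=\min_{x}\bigl\{g(x)+\tfrac12|z-x|^2\bigr\},
\]
and let $x(z)$ be the minimizer. It is standard that $H$ is convex and $C^{1,1}$, that $z\mapsto x(z)$ is $1$-Lipschitz and onto, and that
\begin{equation}\label{prox}
\nabla H(z)=z-x(z)\in\partial g(x(z)).
\end{equation}
For almost every $z$, the matrix $N=D^2H(z)$ exists and $0\le N\le\Id$. Call such a point \emph{regular} if $\lambda_m(N)<1$, and \emph{singular} otherwise. The derivative of $x(\cdot)$ is $\Id-N$, so its Jacobian is nonzero exactly at the regular points.

Fix an open ball $\Omega$. Choose $\kappa\in(0,R]$ such that $D^2h_0\ge\kappa\,\Id$ a.e.\ on an open ball containing $x(\overline\Omega)$. Put
\[
d=\kappa\min\{\Theta-1,\,1-\theta,\,\tfrac12\},\qquad \varphi(t)=\frac t{1+t}.
\]
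We claim that, almost everywhere in $\Omega$,
\begin{equation}\label{Halt}
\lambda_2(N)\ge\varphi(R+d)\qquad\text{or}\qquad\lambda_3(N)\le\varphi(R-d).
\end{equation}

\emph{Regular points.} By the area formula, the regular points that $x(\cdot)$ maps into a given null set form a null set. So we may assume that $x=x(z)$ lies in $E_+\cup E_-$, and that $\partial g$ is differentiable at $x$ with derivative $D^2g=D^2h-D^2h_0+R\,\Id$. Differentiating \eqref{prox} gives $N=D^2g(x)(\Id-N)$. Hence $\lambda_\nu(N)=\varphi(\lambda_\nu(D^2g(x)))$.

If $x\in E_+$, then $D^2h-D^2h_0\ge d\,\Id$ on a subspace of dimension $m-1$, and the first alternative of \eqref{Halt} holds. If $x\in E_-$, then $D^2h-D^2h_0\le-d\,\Id$ on a subspace of dimension $3$, and the second holds.

\emph{Singular points.} We show that the second alternative holds at every singular point $z\in\Omega$. Suppose instead that $\lambda_3(N)>\varphi(R-d)$. Use orthonormal coordinates in which $N$ is diagonal, with entries $\lambda_1\le\dots\le\lambda_m=1$. Let $W$ be the span of the last $i$ coordinate axes. Their indices are at least $3$, because $i\le m-2$.

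Write $x=x(z)$ and $p=z-x$. For a diagonal map $L$ on $W$ with entries $\ell_\nu$, and for $\xi\in W$, the definition of $H$ and its Taylor expansion at $z$ give
\begin{align*}
g(x+\xi)&\ge H(z+L\xi)-\tfrac12|p+L\xi-\xi|^2\\
&=g(x)+\langle p,\xi\rangle+\tfrac12\sum_\nu q_\nu\xi_\nu^2+o(|\xi|^2),
\qquad q_\nu=\lambda_\nu\ell_\nu^2-(\ell_\nu-1)^2 .
\end{align*}
If $\lambda_\nu<1$, choose $\ell_\nu=1/(1-\lambda_\nu)$. Then $q_\nu=\lambda_\nu/(1-\lambda_\nu)>R-d\ge R-\kappa/2$. If $\lambda_\nu=1$, then $q_\nu=2\ell_\nu-1$ can be made as large as we please.

Now use $h=g+h_0-\frac R2|\cdot|^2$ and the lower bound on $D^2h_0$, and put $p'=p+\nabla h_0(x)-Rx$. For every $M>0$, and all sufficiently small $\xi\in W$, we obtain
\[
f(\xi):=h(x+\xi)-h(x)-\langle p',\xi\rangle\ge\tfrac12\langle S\xi,\xi\rangle,
\qquad S=\operatorname{diag}(\tfrac\kappa4,\dots,\tfrac\kappa4,M).
\]
Let $\omega=\{\xi\in W:\langle S\xi,\xi\rangle<\rho^2\}$ with $\rho$ small. For $\eta\in\omega$, the convex function $f-\frac12\langle S\eta,\cdot\rangle$ on $W$ vanishes at $0$ and is positive on the boundary of $\omega$. It therefore has a minimum in $\omega$. Hence $\frac12S\omega\subset\partial f(\omega)$, and Lemma~\ref{proj}(b) with $\Lambda=x+W$ gives
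\[
2^{-i}(\kappa/4)^{i-1}M\le2R^i .
\]
This is false for large $M$, so \eqref{Halt} is proved.

\subsection*{Conclusion}
Let $Z_\pm$ be the set of regular points $z$ with $x(z)\in E_\pm$. Apply Theorem~\ref{sep} with $k=2$ to $H-\frac12\varphi(R)|z|^2$ on $\Omega$. It shows that one of $Z_\pm\cap\Omega$ is null. Since $\Omega$ is an arbitrary ball, one of $Z_\pm$ is null.

The map $x(\cdot)$ is Lipschitz and onto, and by the area formula it sends the non-regular points to a null set. So one of $E_\pm$ is null in the chart, as required.

\section{The pair $(2,3)$ in $\R^4$}

Here $m=3$. By \eqref{alg},
\[
2\beta=a_1a_2a_3+b_1b_2b_3\le(a_1+b_1)(a_2a_3+b_2b_3)=2(a_1+b_1),
\]
and likewise for the other indices. Thus $P+Q\ge\beta\,\Id$.

Let $\bar K=-K$ and $M=\frac12(K+\bar K)$. In every chart, $h_M-\frac\beta2h_{K_0}$ is semiconvex and has a nonnegative Hessian almost everywhere, so it is convex there. By homogeneity and continuity it is convex on $\R^4$. Hence
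\begin{equation}\label{summand}
M=L+\tfrac\beta2K_0
\end{equation}
for some compact convex set $L$.

Write mixed volumes as commutative products of four factors, extended multilinearly to differences of support functions. By Lemma~\ref{proj}(c), for origin-symmetric bodies $X,Y$,
\[
K^2XY=\bar K^2XY=K_0^2XY,\qquad K^3X=\bar K^3X=\beta K_0^3X .
\]
The identity $(s+t)^3=3(s+t)(s^2+t^2)-2(s^3+t^3)$ then gives
\begin{equation}\label{cubic}
(2M^3-3MK_0^2+\beta K_0^3)\,X=0 .
\end{equation}

The polynomial $2t^3-3t+\beta$ is positive at $0$ and negative at $\beta/2$. Its roots therefore satisfy $t_1<0<t_2<\beta/2<t_3$. For $\nu=1,2$ put $C_\nu=L+(\frac\beta2-t_\nu)K_0$. This convex body has a ball as a summand, and by \eqref{summand} its support function is $h_M-t_\nu h_{K_0}$. So \eqref{cubic} factors as
\[
V(M,X,C_1,C_2)=t_3\,V(K_0,X,C_1,C_2).
\]
Taking $X=M$ and $X=K_0$ gives
\[
V(M,K_0,C_1,C_2)^2=V(M,M,C_1,C_2)\,V(K_0,K_0,C_1,C_2).
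\]

By (AF), $M$ is homothetic to $K_0$. Thus $\pi_1(K)=\pi_1(M)$ is proportional to $\pi_1(K_0)$. The pair $(1,2)$ in $\R^4$ was settled in Section~\ref{secA}, so $K$ and $K_0$ are homothetic. This contradiction completes the proof of Theorem~\ref{main}. \qed

\end{document}
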